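\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\DD}{\mathbb D}
\newcommand{\TT}{\mathbb T}
\newcommand{\NN}{\mathbb N}
\newcommand{\hC}{\widehat{\mathbb C}}
\newcommand{\cC}{\mathcal C}
\newcommand{\eps}{\varepsilon}
\newcommand{\rep}[1]{\xrightarrow{\,#1\,}}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Capacities under holomorphic motions]{Capacities under holomorphic motions:\\ universality and real-analyticity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ransford, Younsi and Ai proved that logarithmic capacity varies continuously under holomorphic motions, while analytic capacity need not. We show that a bounded nonnegative function on the disc is the analytic capacity of a holomorphically moving compact set if and only if it is upper semicontinuous. A single motion realizes all such functions. Continuous analytic capacity can be the indicator function of an arbitrary Suslin set, so it need not be Borel measurable. Logarithmic capacity, in contrast, is always real-analytic.
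\end{abstract}

\maketitle

\section{Introduction}

A \emph{holomorphic motion} of a set $F\subset\hC$ is a family of injections $h_\lambda:F\to\hC$, $\lambda\in\DD$, such that $h_0$ is the identity and $\lambda\mapsto h_\lambda(z)$ is holomorphic for each $z\in F$. By a \emph{motion} we mean a holomorphic motion of $\hC$ that fixes $\infty$. For compact $E\subset\CC$ we write $E_\lambda=h_\lambda(E)$.

The \emph{analytic capacity} $\gamma(E)$ is the supremum of $|f'(\infty)|$ over all $f$ holomorphic on $\hC\setminus E$ with $|f|\le1$. Here $f'(\infty)=\lim_{z\to\infty}z(f(z)-f(\infty))$, and one may assume $f(\infty)=0$. The \emph{continuous analytic capacity} $\alpha(E)$ is the same supremum over those $f$ that are also continuous on $\hC$. Logarithmic capacity is denoted by $c(E)$.

\subsection{Previous results}
Pouliasis, Ransford and Younsi \cite{PRY} showed that $\gamma(E_\lambda)$ need be neither subharmonic nor superharmonic. Ransford, Younsi and Ai \cite{RYA} showed that it can be discontinuous: in their example $\gamma(E_0)>0$, while $\gamma(E_{\lambda_n})=0$ along a sequence $\lambda_n\to0$. Younsi \cite{Yo} gave a second construction, valid for any sequence of nonzero $\lambda_n\to0$. He also gave an example in which $\alpha(E_\lambda)$ is the indicator function of $\DD\setminus\{0\}$.

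The function $\log c(E_\lambda)$ is subharmonic by a theorem of Yamaguchi \cite{Ya}, and $c(E_\lambda)$ is continuous by \cite{RYA}. Pouliasis \cite{Po} proved continuity for condenser capacity. Real-analytic dependence is known for the Riemann map of a moving Jordan domain (Rodin \cite{Ro}) and for conformal moduli (Earle and Mitra \cite{EM}). For general compact sets, the continuity and discontinuity theorems just listed are the strongest results I know of; they are also those recorded in the recent account \cite[\S1]{MY}.

\subsection{New results}
Our main theorem determines exactly which bounded functions occur as $\gamma(E_\lambda)$.

\begin{mainthm}\label{A}
There is a motion $h$ such that, for every bounded function $u:\DD\to[0,\infty)$, the following are equivalent.
\begin{enumerate}
\item[(i)] $u$ is upper semicontinuous.
\item[(ii)] There are a motion $g$ and a compact set $E$ with $\gamma(g_\lambda(E))=u(\lambda)$ for all $\lambda\in\DD$.
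\item[(iii)] There is a Cantor set $E$ with $\gamma(h_\lambda(E))=u(\lambda)$ for all $\lambda\in\DD$.
\end{enumerate}
\end{mainthm}

Since $\gamma(E_\lambda)$ is always locally bounded, this describes its local behaviour completely. Boundedness can be weakened but not omitted; see Remark~\ref{growth}.

\begin{corollary}\label{cor}
The zero sets of the functions $\lambda\mapsto\gamma(E_\lambda)$ are exactly the $G_\delta$ subsets of $\DD$. Their sets of discontinuity are exactly the meagre $F_\sigma$ subsets of $\DD$.
\end{corollary}

For example, $\gamma(E_\lambda)$ can be discontinuous almost everywhere, and it can be positive for exactly one value of $\lambda$.

A \emph{Suslin} (or analytic) set is a continuous image of a Polish space, or the empty set. Every Borel set is Suslin, but not conversely \cite[\S14]{Ke}. A function $v$ is \emph{upper semianalytic} if $\{v>t\}$ is Suslin for every real $t$.

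\begin{mainthm}\label{B}
\leavevmode
\begin{enumerate}
\item[(a)] For every motion and every compact set $E$, the function $\lambda\mapsto\alpha(E_\lambda)$ is upper semianalytic.
\item[(b)] For every Suslin set $A\subset\DD$ there are a motion and a compact set $E$ with $\alpha(E_\lambda)=1_A(\lambda)$ and $\gamma(E_\lambda)=1$ for all $\lambda\in\DD$.
\item[(c)] For every bounded upper semianalytic $v:\DD\to[0,\infty)$ and every $\eps>0$ there are a motion and a compact set $E$ with $v(\lambda)\le\alpha(E_\lambda)\le(1+\eps)v(\lambda)$ for all $\lambda\in\DD$.
\end{enumerate}
\end{mainthm}

Thus the sets $\{\lambda:\alpha(E_\lambda)>0\}$ are exactly the Suslin subsets of $\DD$. In particular $\alpha(E_\lambda)$ can be nowhere continuous, and it can fail to be Borel. We do not decide whether $\eps=0$ is possible in (c).

\begin{mainthm}\label{C}
For every motion and every compact set $E$ with $c(E)>0$, there is a holomorphic function $\Phi$ on $\DD^2$ such that
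\[
\log c(E_\lambda)=\Phi(\lambda,\bar\lambda)\qquad(\lambda\in\DD).
\]
\end{mainthm}

If $c(E)=0$ then $c(E_\lambda)\equiv0$ by \cite{RYA}. So $c(E_\lambda)$ is real-analytic for every compact set $E$, with no assumption of connectedness or regularity.

\subsection{Method and tools}
Theorems \ref{A} and \ref{B} rest on the construction of \emph{switches}. A switch is a finite family of moving discs. On one prescribed set of parameters it reproduces, up to a small error, every Cauchy transform of a bounded density on a given open set. On another prescribed set of parameters it has negligible Hausdorff content.

Moving mass within the squares of a fine grid is an idea from Vitushkin's approximation scheme \cite{Vi}. Cantor sets with holomorphically varying ratios were used by Astala \cite{As}, and by Fuhrer, Ransford and Younsi \cite{FRY} to prescribe dimension. Our nesting of differently varying scales is akin to the construction by Ransford and Younsi \cite{RY} of a non-subharmonic Hausdorff dimension. Theorem~\ref{C} uses the familiar principle that the inverse of a coercive operator depends analytically on its coefficients.

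Besides textbook facts, we use the following results.
\begin{itemize}
\item Every holomorphic motion of a subset of $\hC$ extends to a holomorphic motion of $\hC$ (S\l odkowski \cite{Sl}).
\item A motion is jointly continuous, and each $h_\lambda$ is quasiconformal \cite{MSS}. The Beltrami coefficient $\mu_\lambda$ is a holomorphic $L^\infty$-valued function of $\lambda$, with $\|\mu_\lambda\|_\infty\le|\lambda|$ \cite{BR}.
\item A continuous function on an open set that is holomorphic off a relatively closed set of $\sigma$-finite length is holomorphic (Besicovitch \cite{Be}).
\end{itemize}

\section{Replacing a set by small discs}

We write $\|\cdot\|$ for the supremum norm and $|U|$ for the area of $U$. Integrals with no indicated measure are with respect to area. Let $\ell(Y)$ be the infimum of the sums of the radii over all countable covers of $Y$ by open discs. It is countably subadditive, and it vanishes exactly on sets of zero length.

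For bounded measurable $\varphi:\CC\to\CC$ with compact support, put
\[
\cC\varphi(z)=\int\frac{\varphi(w)}{z-w}.
\]
This function is continuous on $\hC$ and holomorphic off the support of $\varphi$. It vanishes at $\infty$, and $(\cC\varphi)'(\infty)=\int\varphi$. We need three elementary facts. If $\varphi$ vanishes off $U$, then
\begin{equation}\label{area}
\|\cC\varphi\|\le2\sqrt{\pi|U|}\,\|\varphi\|.
\end{equation}
If $D$ is a disc of radius $\rho$, then
\begin{equation}\label{mass}
\Bigl|\int_D\varphi\Bigr|=\Bigl|\frac1{2\pi i}\oint_{\partial D}\cC\varphi\,dz\Bigr|\le\rho\,\|\cC\varphi\|.
\end{equation}
If $\varphi$ is radial about $a$, then
\begin{equation}\label{radial}
\cC\varphi(z)=\frac1{z-a}\int_{|w-a|<|z-a|}\varphi(w)\qquad(z\ne a).
\end{equation}

A \emph{disc set} is a nonempty finite union of pairwise disjoint closed discs of positive radii.

\begin{definition}
Let $U$ be a bounded Borel set and $B$ a disc set. We write $U\rep{\eta,N}B$ if, for every $\varphi\in L^\infty$ vanishing almost everywhere off $U$, there is a function $\psi$, constant on each disc of $B$ and zero off $B$, such that
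\[
\|\cC\varphi-\cC\psi\|\le\eta\|\varphi\|,\qquad\|\psi\|\le N\|\varphi\|.
\]
We write $U\rep{\eta}B$ if this holds for some $N$.
\end{definition}

The following rules are immediate.
\begin{enumerate}
\item[(R1)] If $U\rep{\eta,N}B$ and $B\rep{\eta',N'}B'$, then $U\rep{\eta+N\eta',\,NN'}B'$.
\item[(R2)] If $U\rep{\eta,N}B$ and $r\ne0$, then $a+rU\rep{|r|\eta,\,N}a+rB$.
\item[(R3)] Suppose $U_j\rep{\eta_j,N}B_j$ for finitely many $j$, with the $B_j$ pairwise disjoint. Then $\bigcup U_j\rep{\sum\eta_j,\,N}B$ for every disc set $B$ whose discs include those of all the $B_j$.
\end{enumerate}

\begin{lemma}\label{grid}
Let $W$ be a nonempty bounded open set. For small $\delta>0$, let $\mathcal Q_\delta$ be the family of closed squares of the standard grid of mesh $\delta$ that are contained in $W$. Choose in the interior of each $Q\in\mathcal Q_\delta$ a closed disc $D_Q$, all of the same radius $\rho$. Then
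\[
W\rep{\omega(\delta)+9\delta^2/\rho,\ \ \delta^2/\rho^2}\bigcup_Q D_Q,
\]
where the function $\omega$ depends only on $W$, and $\omega(\delta)\to0$ as $\delta\to0$.
\end{lemma}

\begin{proof}
Let $\varphi$ vanish off $W$, with $\|\varphi\|\le1$. Let $\psi$ equal $(\pi\rho^2)^{-1}\int_Q\varphi$ on $D_Q$, and $0$ off these discs. Then $\|\psi\|\le\delta^2/\rho^2$. The area of $W\setminus\bigcup Q$ tends to $0$ with $\delta$, so by \eqref{area} the contribution of this set can be absorbed in $\omega(\delta)$.

Put $b_Q=(\varphi-\psi)1_Q$. Then $\int b_Q=0$ and $\int|b_Q|\le2\delta^2$. By \eqref{area} and \eqref{radial}, $\|\cC b_Q\|\le4\delta+\delta^2/\rho$.

Fix $z\in\CC$ and a grid square containing it. This square and its eight neighbours contribute at most $36\delta+9\delta^2/\rho$ to $\sum_Q|\cC b_Q(z)|$. The other grid squares form rings, indexed by $k\ge2$, of $8k$ squares at distance at least $(k-1)\delta$ from $z$. If $Q\in\mathcal Q_\delta$ is in ring $k$ and has centre $z_Q$, then
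\[
|\cC b_Q(z)|=\Bigl|\int b_Q(w)\Bigl(\frac1{z-w}-\frac1{z-z_Q}\Bigr)\Bigr|\le\frac{2\delta}{(k-1)^2}.
\]
So ring $k$ contributes at most $64\delta/k$. At most $2+\operatorname{diam}W/\delta$ rings contain a square of $\mathcal Q_\delta$. Their total contribution is therefore $O(\delta\log(1/\delta))$, uniformly in $z$.
\end{proof}

\section{Switches}

From now on $X=\overline\DD$ denotes the closed parameter disc. A \emph{moving disc} is a pair $(a,r)$ of entire functions with $r$ zero-free. Its position at $\lambda$ is $a(\lambda)+r(\lambda)\overline\DD$. A \emph{configuration} $K$ is a nonempty finite family of moving discs whose positions are pairwise disjoint for each $\lambda\in X$. We write
\[
K_\lambda[U]=\bigcup_{(a,r)\in K}\bigl(a(\lambda)+r(\lambda)U\bigr),\qquad
K_\lambda=K_\lambda[\overline\DD],\qquad
L(K)=\max_{\lambda\in X}\sum_{(a,r)\in K}|r(\lambda)|.
\]
Configurations $K,K'$ are \emph{disjoint} if $K_\lambda\cap K'_\lambda=\emptyset$ for all $\lambda\in X$. If $S$ is a configuration with $S_\lambda\subset\DD$ for all $\lambda\in X$, we may insert a copy of $S$ in each disc of $K$. This gives the configuration
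\[
K\circ S=\{(a+ra',\,rr'):(a,r)\in K,\ (a',r')\in S\}.
\]

\begin{definition}
Let $W$ be a nonempty bounded open set, let $P,Z\subset X$, and let $\eta>0$. An \emph{$\eta$-switch in $W$ for $(P,Z)$} is a configuration $S$ with the following properties.
\begin{enumerate}
\item[(S1)] For all $\lambda\in X$, the discs of $S_\lambda$ lie in $W$ and have radii at most $\eta$.
\item[(S2)] There is a constant $N\ge1$ such that $W\rep{\eta,N}S_\lambda$ for all $\lambda\in P$.
\item[(S3)] $\ell(S_\lambda)\le\eta$ for all $\lambda\in Z$.
\end{enumerate}
\end{definition}

Suppose that $S$ is such a switch and $W\subset\DD$. Let $K$ be any configuration and $L=L(K)$. Then the discs of $K\circ S$ have radii at most $L\eta$ on $X$, and by scaling and (R3),
\begin{equation}\label{insert}
K_\lambda[W]\rep{L\eta,\,N}(K\circ S)_\lambda\quad(\lambda\in P),
\qquad
\ell\bigl((K\circ S)_\lambda\bigr)\le L\eta\quad(\lambda\in Z).
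\end{equation}
When $W=\DD$, we may write $K_\lambda$ for $K_\lambda[W]$ here, since they differ by a null set.

\begin{lemma}\label{two}
For all $W$ and $\eta$ there are two disjoint $\eta$-switches $T^1,T^2$ in $W$ for $(X,\emptyset)$, each with at least two discs.
\end{lemma}

\begin{proof}
Take the stationary discs of radius $\delta/5$ centred at $z_Q+\delta/4$ for $T^1$, and at $z_Q-\delta/4$ for $T^2$, where $Q\in\mathcal Q_\delta$. The error in Lemma~\ref{grid} is $\omega(\delta)+45\delta$. Choose $\delta$ small.
\end{proof}

\begin{proposition}\label{switch}
Let $P,Z$ be disjoint compact subsets of $X$. For every nonempty bounded open set $W$ and every $\eta>0$, there is an $\eta$-switch in $W$ for $(P,Z)$.
\end{proposition}

\begin{proof}
Call a pair $(P,Z)$ \emph{good} if switches for it exist for all $W$ and $\eta$.

\smallskip
\emph{Step 1. If an entire function $p$ satisfies $\re p\ge1$ on $P$ and $\re p\le-1$ on $Z$, then $(P,Z)$ is good.}
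Choose $n\geq 1$ with $(9+|W|)e^{-n}\le\eta/2$. Then choose $\delta<1$ so small that $\mathcal Q_\delta\neq\emptyset$ and
\[
\omega(\delta)\le\eta/2,\qquad\delta^2\max_X|e^{np}|<\min(\eta,\delta/2).
\]
Let $S=\{(z_Q,\delta^2e^{np}):Q\in\mathcal Q_\delta\}$. Each disc stays in the interior of its square, so $S$ is a configuration satisfying (S1). On $P$ the radii are at least $\delta^2e^n$, so Lemma~\ref{grid} gives (S2) with $N=\delta^{-2}$. There are at most $|W|\delta^{-2}$ discs, so on $Z$ the sum of the radii is at most $|W|e^{-n}$. This gives (S3).

\smallskip
\emph{Step 2. If $(P,Z_1)$ and $(P,Z_2)$ are good, so is $(P,Z_1\cup Z_2)$.}
Let $S$ be an $\eta/2$-switch in $W$ for $(P,Z_1)$, with constant $N$. Let $S'$ be an $\eta'$-switch in $\DD$ for $(P,Z_2)$, where $NL(S)\eta'\le\eta/2$. Since $(S\circ S')_\lambda\subset S_\lambda$, the configuration $S\circ S'$ satisfies (S1), and satisfies (S3) on $Z_1$. By \eqref{insert} it satisfies (S3) on $Z_2$. By \eqref{insert} and (R1) it satisfies (S2).

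\smallskip
\emph{Step 3. If $(P_1,Z)$ and $(P_2,Z)$ are good, so is $(P_1\cup P_2,Z)$.}
Let $T^1,T^2$ be disjoint $\eta/2$-switches in $W$ for $(X,\emptyset)$, with a common constant $N$. Let $S^i$ be an $\eta_i$-switch in $\DD$ for $(P_i,Z)$, where $NL(T^i)\eta_i\le\eta/2$. Then $(T^1\circ S^1)\cup(T^2\circ S^2)$ is a configuration satisfying (S1). It satisfies (S3) by \eqref{insert}. For $\lambda\in P_i$, (S2) follows by applying \eqref{insert} and (R1) to $T^i\circ S^i$, and then (R3).

\smallskip
\emph{Step 4.}
If $P$ or $Z$ is empty, apply Step 1 with $p$ constant. Otherwise, cover $P$ by finitely many closed discs that miss $Z$. By Step 3 we may assume that $P$ lies in one such disc $\Delta$. Cover $Z$ by finitely many closed discs that miss $\Delta$. By Step 2 we may assume that $Z$ lies in one of them. Two disjoint closed discs are strictly separated by a line, so Step 1 applies with $p$ affine.
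\end{proof}

\section{Stability of analytic capacity}

The next two lemmas are of a standard kind. We include proofs because we need them with no loss of constants.

\begin{lemma}\label{upper}
Let $F,F_n,Y_n$ be compact subsets of a fixed disc. Suppose that every neighbourhood of $F$ contains $F_n$ for all large $n$, and that $\ell(Y_n)\to0$. Then $\limsup\gamma(F_n\cup Y_n)\le\gamma(F)$.
\end{lemma}

\begin{proof}
Pass to a subsequence along which the upper limit is a limit. Take $f_n$ holomorphic off $F_n\cup Y_n$, with $|f_n|\le1$ and $|f_n'(\infty)|\ge\gamma(F_n\cup Y_n)-1/n$. Cover $Y_n$ by a finite union $V_n$ of open discs, each meeting $Y_n$, whose radii have sum $\eps_n\to0$. Let $g_n=f_n$ off $F_n\cup V_n$, and $g_n=0$ on $F_n\cup V_n$.

Along a further subsequence, $g_n\to g$ weak-$*$ in $L^\infty$, and uniformly near $\infty$ by Montel's theorem. Clearly $|g|\le1$. Let $\chi\in C_c^\infty(\CC\setminus F)$. For large $n$ the support of $\chi$ misses $F_n$, and Green's formula gives
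\[
\Bigl|\int g_n\,\bar\partial\chi\Bigr|=\frac12\Bigl|\oint_{\partial V_n}f_n\chi\,dz\Bigr|\le\pi\eps_n\|\chi\|.
\]
By Weyl's lemma, $g$ is holomorphic off $F$. Hence $\gamma(F)\ge|g'(\infty)|=\lim|f_n'(\infty)|$.
\end{proof}

Taking $Y_n=\emptyset$ gives two familiar consequences. First, $\gamma$ is continuous along decreasing sequences of compact sets. Second, $\lambda\mapsto\gamma(E_\lambda)$ is upper semicontinuous for every motion and every compact set $E$.

\begin{lemma}\label{lower}
Let $B$ be a disc set and $b<\gamma(B)$. There is a smooth function $\varphi$, compactly supported in the interior of $B$, with $\|\cC\varphi\|\le1$ and $|\int\varphi|>b$.
\end{lemma}

\begin{proof}
Let the discs $D_j$ of $B$ have centres $a_j$ and radii $r_j$. Take $f$ holomorphic off $B$, with $|f|\le1$, $f(\infty)=0$ and $|f'(\infty)|>b$. By Cauchy's formula, $f=\sum f_j$, where $f_j$ is holomorphic off $D_j$ and vanishes at $\infty$. For $s>1$ put
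\[
f^s(z)=\sum_jf_j\bigl(a_j+s(z-a_j)\bigr).
\]
This function is holomorphic off the discs $|z-a_j|\le r_j/s$, and $(f^s)'(\infty)=f'(\infty)/s$. If $z$ lies just outside the $j$th of these discs, then $z'=a_j+s(z-a_j)$ lies just outside $D_j$. For $i\ne j$ the function $f_i$ is holomorphic near $D_j$. So, as $s\downarrow1$,
\[
f^s(z)-f(z')=\sum_{i\ne j}\Bigl(f_i\bigl(z'+(s-1)(a_j-a_i)\bigr)-f_i(z')\Bigr)=O(s-1).
\]
By the maximum principle, $|f^s|\le1+C(s-1)$ for some constant $C$.

Extend $f^s$ by zero, convolve it with a radial mollifier of small support, and divide by $1+C(s-1)$. We obtain a smooth function $g$ with $|g|\le1$, holomorphic off a compact subset of the interior of $B$ and vanishing at $\infty$. If $s$ is close to $1$, then $|g'(\infty)|>b$. Put $\varphi=\pi^{-1}\bar\partial g$. Liouville's theorem gives $g=\cC\varphi$.
\end{proof}

For a configuration $K$ and $(\lambda,t)\in X\times[0,1]$, put
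\[
K_\lambda(t)=K_\lambda[t\overline\DD],\qquad
G(\lambda,t)=\gamma(K_\lambda(t)),\qquad
\gamma_K(\lambda)=\gamma(K_\lambda).
\]
Thus $G$ is nondecreasing in $t$, with $G(\lambda,0)=0$ and $G(\lambda,1)=\gamma_K(\lambda)$.

\begin{lemma}\label{stable}
The function $G$ is continuous. Moreover, for every $\eps>0$ there is $\theta>0$ such that the following hold for all $(\lambda,t)\in X\times[0,1]$ and all disc sets $B\subset K_\lambda$.
\begin{enumerate}
\item[(a)] If $B\subset K_\lambda(t)\cup Y$, where $Y\subset K_\lambda$ is compact and $\ell(Y)\le\theta$, then $\gamma(B)\le G(\lambda,t)+\eps$.
\item[(b)] If $K_\lambda(t)\rep{\theta}B$, then $\gamma(B)\ge G(\lambda,t)-\eps$.
\end{enumerate}
\end{lemma}

\begin{proof}
Lemma~\ref{upper} shows that $G$ is upper semicontinuous. Lower semicontinuity is trivial at $t=0$. For $t>0$ it follows from Lemma~\ref{lower}, because a compact subset of the interior of $K_\lambda(t)$ lies in $K_{\lambda'}(t')$ for all $(\lambda',t')$ near $(\lambda,t)$.

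Suppose that (a) or (b) fails for data $(\lambda_n,t_n,B_n)$ with $\theta_n\to0$. We may assume $(\lambda_n,t_n)\to(\lambda,t)$, so that $G(\lambda_n,t_n)\to G(\lambda,t)$. In case (a), this contradicts Lemma~\ref{upper}.

In case (b) we have $G(\lambda,t)\ge\eps$, so $t>0$. Take $\varphi$ from Lemma~\ref{lower} for the set $K_\lambda(t)$ and $b=G(\lambda,t)-\eps/2$. For large $n$ it is supported in $K_{\lambda_n}(t_n)$. Hence there are functions $\psi_n$ supported in $B_n$ with $\cC\psi_n\to\cC\varphi$ uniformly. All supports lie in a fixed disc, so $\int\psi_n\to\int\varphi$ by \eqref{mass}. Therefore $\liminf\gamma(B_n)\ge b$, a contradiction.
\end{proof}

\section{Proof of Theorem \ref{A}}

A \emph{refinement} of $K$ is a configuration $K\circ S$, where $S$ has at least two discs, all lying in $\DD$ and of radius at most $1/2$ for every $\lambda\in X$. A refinement of a refinement of $K$ is again a refinement of $K$.

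\begin{proposition}\label{approx}
Let $K$ be a configuration, let $w\in C(X)$ satisfy $0\le w\le\gamma_K$, and let $\eps>0$. There is a refinement $K'$ of $K$ with $|\gamma_{K'}-w|\le2\eps$ on $X$.
\end{proposition}

\begin{proof}
By uniform continuity of $G$, choose $m\ge2$ such that the functions $g_k=G(\cdot,k/m)$ satisfy $g_k-g_{k-1}<\eps$ for $1\le k\le m$. For these $k$, put
\[
W_k=\Bigl\{\frac{k-1}m<|z|<\frac km\Bigr\},\qquad
P_k=\{g_k\le w\},\qquad
Z_k=\{g_k\ge w+\eps\}.
\]
The sets $P_k$ and $Z_k$ are disjoint compact subsets of $X$. Take $\theta$ from Lemma~\ref{stable}, and choose $\eta\le1/2$ with $mL(K)\eta\le\theta$. Let $S^k$ be an $\eta$-switch in $W_k$ for $(P_k,Z_k)$. The annuli $W_k$ are disjoint, so
\[
K'=K\circ(S^1\cup\dots\cup S^m)
\]
is a refinement of $K$. Fix $\lambda\in X$.

Let $i\in\{0,\dots,m\}$ be the largest index with $g_i(\lambda)\le w(\lambda)$. Then $g_i(\lambda)>w(\lambda)-\eps$: for $i<m$ this follows from $g_{i+1}(\lambda)>w(\lambda)$, and for $i=m$ from $g_m=\gamma_K\ge w$. We have $\lambda\in P_k$ for $1\le k\le i$, and the corresponding sets $K_\lambda[W_k]$ cover $K_\lambda(i/m)$ up to a null set. So \eqref{insert} and (R3) give $K_\lambda(i/m)\rep{\theta}K'_\lambda$. By Lemma~\ref{stable}(b),
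\[
\gamma(K'_\lambda)\ge g_i(\lambda)-\eps\ge w(\lambda)-2\eps.
\]

Let $j\in\{0,\dots,m\}$ be the largest index with $g_j(\lambda)<w(\lambda)+\eps$. Then $\lambda\in Z_k$ for $k>j$. By \eqref{insert}, the set $Y=\bigcup_{k>j}(K\circ S^k)_\lambda$ satisfies $\ell(Y)\le\theta$. Since $K'_\lambda\subset K_\lambda(j/m)\cup Y$, Lemma~\ref{stable}(a) gives
\[
\gamma(K'_\lambda)\le g_j(\lambda)+\eps\le w(\lambda)+2\eps.\qedhere
\]
\end{proof}

To obtain one motion for all functions, we fit countably many such refinements side by side.

\begin{proposition}\label{children}
Let $K$ be a configuration and $\eps>0$. There is a countable family of pairwise disjoint refinements of $K$ with the following property. For every $w\in C(X)$ with $0\le w\le\gamma_K-\eps$, some member $K'$ of the family satisfies $|\gamma_{K'}-w|\le\eps$ on $X$.
\end{proposition}

\begin{proof}
Put $R^0=K$. Suppose that a configuration $R^{i-1}$ satisfies $\gamma_{R^{i-1}}>\gamma_K-\eps$ on $X$. By continuity and compactness, this inequality holds with a positive margin. Take $T^1,T^2$ from Lemma~\ref{two}, with $W=\DD$ and $\eta$ small, and put
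\[
J^i=R^{i-1}\circ T^1,\qquad R^i=R^{i-1}\circ T^2.
\]
By \eqref{insert} and Lemma~\ref{stable}(b), both $\gamma_{J^i}$ and $\gamma_{R^i}$ exceed $\gamma_K-\eps$ on $X$ when $\eta$ is small enough. Inductively we obtain pairwise disjoint refinements $J^1,J^2,\dots$ of $K$.

Let $(w_i)$ be a dense sequence in $\{w\in C(X):0\le w\le\max(\gamma_K-\eps,0)\}$. Then $0\le w_i\le\gamma_{J^i}$. By Proposition~\ref{approx}, $J^i$ has a refinement whose capacity function is within $\eps/2$ of $w_i$. These refinements form the required family.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
\emph{The motion.} The configurations of generation $0$ are the single stationary discs $|z-4^k|\le k$, for $k\ge1$. They are pairwise disjoint. Given a configuration of generation $n$, its \emph{children} are the refinements supplied by Proposition~\ref{children} with $\eps=2^{-n-2}$. All these children together form generation $n+1$.

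Distinct moving discs of the same generation are disjoint for every $\lambda\in X$. Each moving disc of generation $n+1$ lies, for all $\lambda\in X$, in one moving disc of generation $n$, its parent, and has at most half its radius.

A \emph{chain} is a sequence $(a_n,r_n)_{n\ge0}$ of moving discs, the $n$th of generation $n$, each the parent of the next. For a chain, $a_n$ converges uniformly on $X$ to a function $p$ that is holomorphic in $\DD$. The point $p(\lambda)$ is the unique common point of the discs of the chain at $\lambda$. Distinct chains give distinct points at every $\lambda$. Hence $p(0)\mapsto p(\lambda)$, together with $\infty\mapsto\infty$, defines a holomorphic motion. Let $h$ be an extension of it to $\hC$.

\smallskip
\emph{The equivalence.} Clearly (iii) implies (ii), and we noted after Lemma~\ref{upper} that (ii) implies (i). Assume (i). Give $u$ the value $\sup_\DD u$ on the unit circle, so that it is upper semicontinuous on $X$. The continuous functions
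\[
u_n(\lambda)=\max_{\kappa\in X}\bigl(u(\kappa)-n|\lambda-\kappa|\bigr)\qquad(n\ge0)
\]
decrease pointwise to $u$.

Choose $K^0$ of generation $0$ with $\gamma_{K^0}\ge u_0+1$. Suppose that $K^n$ has generation $n$ and $\gamma_{K^n}\ge u_n+2^{-n}$. The function $w=u_{n+1}+3\cdot2^{-n-2}$ satisfies $0\le w\le\gamma_{K^n}-2^{-n-2}$. So $K^n$ has a child $K^{n+1}$ with
\[
u_{n+1}+2^{-n-1}\le\gamma_{K^{n+1}}\le u_{n+1}+2^{-n},
\]
and the induction continues.

Let $E=\bigcap_nK^n_0$. Every disc contains at least two discs of the next stage, and the radii tend to $0$, so $E$ is a Cantor set. By the definition of $h$ we have $h_\lambda(E)=\bigcap_nK^n_\lambda$. This intersection is decreasing, and so
\[
\gamma(h_\lambda(E))=\lim_{n\to\infty}\gamma_{K^n}(\lambda)=u(\lambda)\qquad(\lambda\in\DD).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
A nonnegative upper semicontinuous function has a $G_\delta$ zero set. It is of the first Baire class, so its discontinuities form a meagre $F_\sigma$ set.

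Conversely, let $F=\bigcup_{n\ge1}F_n$ with each $F_n$ closed in $\DD$. The function $u=\sum2^{-n}1_{F_n}$ is bounded and upper semicontinuous, and its zero set is $\DD\setminus F$. It is continuous at each of its zeros. If $F$ is meagre, the zeros are dense, so $u$ is discontinuous at each point of $F$. Apply Theorem~\ref{A}.
\end{proof}

\begin{remark}\label{growth}
Suppose that $u\ge0$ is upper semicontinuous and $u\le|f|$ for some zero-free holomorphic $f$ on $\DD$. Realize $u/|f|$ by Theorem~\ref{A}. Then the motion $z\mapsto f(\lambda)h_\lambda(z/f(0))$ and the set $f(0)E$ realize $u$.

Some growth condition is necessary. Given any motion $h$ and compact set $E$, fix distinct points $z_0,z_1\in\CC\setminus E$. For $z\in E$, the function
\[
\lambda\mapsto\frac{h_\lambda(z)-h_\lambda(z_0)}{h_\lambda(z_1)-h_\lambda(z_0)}
\]
omits $0$ and $1$. Schottky's theorem therefore gives
\[
\log\gamma(E_\lambda)\le\log|h_\lambda(z_1)-h_\lambda(z_0)|+\frac{C}{1-|\lambda|}.
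\]
The first term on the right is harmonic. Averaging over circles shows that $\exp((1-|\lambda|)^{-2})$ cannot be realized.
\end{remark}

\section{Proof of Theorem \ref{B}}

Let $\TT$ be the unit circle and $\NN=\{1,2,\dots\}$.

\begin{proposition}\label{suslin}
Let $A\subset\DD$ be a Suslin set and $1/2\le q<1$. There are a motion and a compact set $E$ such that:
\begin{enumerate}
\item[(i)] $\TT\subset E_\lambda\subset\{q<|z|\le1\}$ for all $\lambda\in\DD$;
\item[(ii)] $E_\lambda$ has $\sigma$-finite length for $\lambda\in\DD\setminus A$;
\item[(iii)] $\alpha(E_\lambda)=1$ for $\lambda\in A$.
\end{enumerate}
\end{proposition}

\begin{proof}
If $A$ is empty, take $E_\lambda=\TT$. Otherwise there is a continuous surjection $\tau:\NN^\NN\to A$ \cite[\S14]{Ke}. Composing with the shift, we may assume that $\tau(x)$ does not depend on the first coordinate $x_1$. Write $x|n=(x_1,\dots,x_n)$. For a word $s=(s_1,\dots,s_n)$ of length $|s|=n\ge1$, put
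\[
P_s=\overline{\{\tau(x):x|n=s\}},\quad
Z_s=\{\lambda\in X:\operatorname{dist}(\lambda,P_s)\ge1/n\},\quad
\eps_s=4^{-(s_1+\dots+s_n)}.
\]
Note that $\sum_{|s|=n}\eps_s=3^{-n}$. Choose $q=\rho_1<\rho_2<\dots$ tending to $1$, and let $W_k=\{\rho_k<|z|<\rho_{k+1}\}$.

\smallskip
\emph{The configurations.} We define configurations $K^s$ and constants $M_s\ge1$ by induction on $|s|$. Let $K^\emptyset$ be the stationary closed unit disc, and let $M_\emptyset=1$. If $t$ is the word $s$ followed by $k$, put
\[
M'_t=\pi M_s/|W_k|\ge1,\qquad\theta_t=\eps_t/M'_t\le\eps_t.
\]
Let $S^t$ be a $\theta_t/L(K^s)$-switch in $W_k$ for $(P_t,Z_t)$, with constant $N_t$. Put $K^t=K^s\circ S^t$ and $M_t=N_tM'_t$. The discs of $K^t$ have radii at most $\theta_t$, and \eqref{insert} gives
\begin{equation}\label{tree}
K^s_\lambda[W_k]\rep{\theta_t,N_t}K^t_\lambda\quad(\lambda\in P_t),
\qquad
\ell(K^t_\lambda)\le\eps_t\quad(\lambda\in Z_t).
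\end{equation}

\smallskip
\emph{The moving set.} Define
\[
R_\lambda=\bigcup_{x\in\NN^\NN}\bigcap_nK^{x|n}_\lambda,
\qquad
E_\lambda=R_\lambda\cup\bigcup_s\partial K^s_\lambda,
\]
where the last union includes the empty word. Property (i) is clear.

Say that the discs of $K^s_\lambda$ have generation $|s|$. Discs of the same generation are pairwise disjoint. Within a disc $D$, the discs of the next generation lie in the interior of $D$ and accumulate only on $\partial D$. Removing them from the interior of $D$ therefore leaves an open set $O_D$. A point of $\overline\DD$ either lies in discs of all generations, or lies in a last disc $D$, and then in $\partial D$ or $O_D$. So $\overline\DD$ is the disjoint union of $R_\lambda$, the circles $\partial D$ and the open sets $O_D$. In particular, $E_\lambda$ is compact.

Move the points of $R_0$ along chains of discs, as in the proof of Theorem~\ref{A}. Move the boundary of each moving disc $(a,r)$ by $a(0)+r(0)\zeta\mapsto a(\lambda)+r(\lambda)\zeta$, for $\zeta\in\TT$. By the disjointness just noted, this is a holomorphic motion of $E=E_0$ with images $E_\lambda$. Extend it to a motion.

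\smallskip
\emph{Proof of (ii).} Let $\lambda\in\DD\setminus A$ and $x\in\NN^\NN$. Since $\tau$ is continuous and $\tau(x)\ne\lambda$, we have $\lambda\in Z_{x|n}$ for all large $n$. Hence, for every $m\ge1$, the set $R_\lambda$ is covered by those $K^s_\lambda$ with $|s|\ge m$ and $\lambda\in Z_s$. By \eqref{tree}, $\ell(R_\lambda)\le\sum_{n\ge m}3^{-n}$. So $R_\lambda$ has zero length. The rest of $E_\lambda$ is a countable union of circles.

\smallskip
\emph{Proof of (iii).} Let $\lambda=\tau(x)$, so that $\lambda\in P_{x|n}$ for all $n\ge1$. Write $e_n=\eps_{x|n}$. We construct functions $\psi_n$, constant on each disc of $K^{x|n}_\lambda$ and zero elsewhere, with $\|\psi_n\|\le M_{x|n}$. Start with $\psi_0=\pi^{-1}1_{\overline\DD}$.

Given $\psi_n$, let $k=x_{n+1}$. Spread the mass of each disc uniformly over its copy of $W_k$; that is, put
\[
\varphi_{n+1}=\frac{\pi}{|W_k|}\,\psi_n\,1_{K^{x|n}_\lambda[W_k]}.
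\]
Then $\|\varphi_{n+1}\|\le M'_{x|(n+1)}$. So \eqref{tree} supplies $\psi_{n+1}$ with $\|\cC\psi_{n+1}-\cC\varphi_{n+1}\|\le e_{n+1}$.

Let $n\ge1$. Let $D$ be a disc of $K^{x|n}_\lambda$, with radius $\rho\le\theta_{x|n}$, and put $\beta=\int_D\psi_n$. Applying \eqref{mass} to $\psi_n-\varphi_n$ gives
\[
|\beta|\le\pi\rho^2M'_{x|n}+\rho e_n\le(\pi+1)\rho e_n.
\]
The functions $\psi_n1_D$ and $\varphi_{n+1}1_D$ are radial about the centre of $D$, and both have integral $\beta$. By \eqref{radial}, their Cauchy transforms agree outside $D$. Inside $D$ they differ by at most $|\beta|/\rho+|\beta|/(q\rho)\le13e_n$. The discs $D$ are disjoint, so $\|\cC\varphi_{n+1}-\cC\psi_n\|\le13e_n$. Hence
\[
\|\cC\varphi_{n+1}-\cC\varphi_n\|\le14e_n\qquad(n\ge1).
\]
Since $\sum_{n\ge1}e_n\le\frac43\,4^{-x_1}$, the functions $\cC\varphi_n$ converge uniformly to a continuous function $f$ on $\hC$, with $\|f-\cC\varphi_1\|\le19\cdot4^{-x_1}$. This function is holomorphic off each $K^{x|n}_\lambda$, and hence off $E_\lambda$.

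We have $\int\varphi_1=1$, and $\|\cC\varphi_1\|\le1/\rho_{x_1}$ by \eqref{radial}. Cauchy's estimate on $\TT$ gives $|f'(\infty)-1|\le19\cdot4^{-x_1}$. Therefore
\[
\alpha(E_\lambda)\ge\frac{1-19\cdot4^{-x_1}}{1/\rho_{x_1}+19\cdot4^{-x_1}}.
\]
We may let $x_1\to\infty$ without changing $\tau(x)$, and so $\alpha(E_\lambda)\ge1$. The reverse inequality holds because $E_\lambda\subset\overline\DD$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
(a) Consider the pairs $(\lambda,f)\in\DD\times C(\hC)$ such that $\|f\|\le1$ and $f$ is holomorphic off $E_\lambda$. By joint continuity of the motion, they form a closed subset of a Polish space, and $f'(\infty)$ is continuous on this subset. The set $\{\lambda:\alpha(E_\lambda)>t\}$ is the projection of the relatively open part where $|f'(\infty)|>t$. So it is Suslin.

(b) Apply Proposition~\ref{suslin}. By (i), $\gamma(E_\lambda)=1$. By (ii) and Besicovitch's theorem, $\alpha(E_\lambda)=0$ off $A$. By (iii), $\alpha(E_\lambda)=1$ on $A$.

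(c) We may assume $\eps\le1$. Put $q=1/(1+\eps)$, choose $t_0>\sup v$, and let $t_j=t_0q^j$. Let $E^j_\lambda$ be given by Proposition~\ref{suslin} for the Suslin set $A_j=\{v>t_{j+1}\}$. The sets $t_jE^j_\lambda$ lie in the disjoint annuli $t_{j+1}<|z|\le t_j$. Hence
\[
E_\lambda=\{0\}\cup\bigcup_{j\ge0}t_jE^j_\lambda
\]
is compact, and the motions of the pieces combine into a holomorphic motion of $E_0$. Extend it to a motion.

If $v(\lambda)=0$, then $E_\lambda$ has $\sigma$-finite length, so $\alpha(E_\lambda)=0$. Otherwise $t_{j+1}<v(\lambda)\le t_j$ for some $j$. Then $\lambda\in A_j$, so $\alpha(E_\lambda)\ge t_j$. Also $\lambda\notin A_i$ for $i<j$, so $E_\lambda\cap\{|z|>t_j\}$ has $\sigma$-finite length. By Besicovitch's theorem, every function admissible for $\alpha(E_\lambda)$ is holomorphic in $|z|>t_j$. Thus $\alpha(E_\lambda)=t_j$, and $v(\lambda)\le t_j<(1+\eps)v(\lambda)$.
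\end{proof}

\section{Proof of Theorem \ref{C}}

For a nonempty compact set $F\subset\DD$, let $\mathcal T(F)$ be the space of real functions in $C(\hC)\cap W^{1,2}(\hC)$ that vanish in a neighbourhood of $F$. Let $\sigma$ be normalized arc length on $\TT$, and write
\[
\sigma(w)=\int w\,d\sigma,\qquad
\mathcal D(w,w')=\frac1{2\pi}\int\nabla w\cdot\nabla w',\qquad
\mathcal D(w)=\mathcal D(w,w).
\]
We start from a form of Dirichlet's principle.

\begin{lemma}\label{dirichlet}
$\displaystyle\log\frac1{c(F)}=\sup_{w\in\mathcal T(F)}\bigl(2\sigma(w)-\mathcal D(w)\bigr)$.
\end{lemma}

\begin{proof}
Choose smoothly bounded compact neighbourhoods $F_n\subset\DD$ of $F$ that decrease to $F$. Then $c(F_n)\downarrow c(F)$. Let $G_n$ be the Green function, with pole at $\infty$, of the unbounded component of $\hC\setminus F_n$, extended by zero. Let $\omega_n$ be the equilibrium measure of $F_n$.

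The function $w_n=G_n-\log^+|z|$ belongs to $\mathcal T(F)$ and vanishes on $F_n$. It is harmonic on $\hC\setminus\overline\DD$, so $\sigma(w_n)=w_n(\infty)=\log(1/c(F_n))$. In the sense of distributions on the sphere, $\Delta w_n=2\pi(\omega_n-\sigma)$. By smooth approximation, $\mathcal D(w_n,w)=\sigma(w)$ for every $w\in\mathcal T(F)$ that vanishes on $F_n$. For such $w$,
\[
2\sigma(w)-\mathcal D(w)=\mathcal D(w_n)-\mathcal D(w-w_n)\le\mathcal D(w_n)=\log\frac1{c(F_n)},
\]
with equality when $w=w_n$. Every $w\in\mathcal T(F)$ vanishes on some $F_n$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
\emph{Step 1.} Assume first that $E\subset\DD$ and that $h_\lambda(z)=z$ for $|z|\ge1$. Quasiconformal maps preserve $W^{1,2}$, and the chain rule holds \cite[Chapter 3]{AIM}. So $w\mapsto w\circ h_\lambda^{-1}$ is a bijection from $\mathcal T(E)$ onto $\mathcal T(E_\lambda)$. It preserves $\sigma(w)$. Changing variables in Lemma~\ref{dirichlet} gives
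\begin{equation}\label{pull}
\log\frac1{c(E_\lambda)}=\sup_{w\in\mathcal T(E)}\Bigl(2\sigma(w)-\frac1{2\pi}\int\frac{4\,|\bar\partial w-\mu_\lambda\partial w|^2}{1-|\mu_\lambda|^2}\Bigr).
\end{equation}

For $(\lambda,\kappa)\in\DD^2$, put $\mu=\mu_\lambda$ and $\nu=\overline{\mu_{\bar\kappa}}$. Define a complex symmetric $2\times2$ matrix $M=M_{\lambda,\kappa}(z)$ by the following identity of quadratic forms in the real vector $\nabla w$:
\[
M\nabla w\cdot\nabla w=\frac{4(\bar\partial w-\mu\,\partial w)(\partial w-\nu\,\bar\partial w)}{1-\mu\nu}.
\]
The entries of $M$ are holomorphic functions $\DD^2\to L^\infty$. For $\kappa=\bar\lambda$, the matrix is real and the form is the integrand in \eqref{pull}.

We claim that $\re M\ge\Lambda^{-1}I$, where $\Lambda=(1+k)/(1-k)$ and $k=\max(|\lambda|,|\kappa|)$. For a real vector $\nabla w\ne0$, the number $\xi=\partial w/\bar\partial w$ has modulus $1$. With $a=\mu\xi$ and $b=\nu\bar\xi$,
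\[
\frac{M\nabla w\cdot\nabla w}{|\nabla w|^2}=\frac{(1-a)(1-b)}{1-ab}
=\Bigl[\frac12\Bigl(\frac{1+a}{1-a}+\frac{1+b}{1-b}\Bigr)\Bigr]^{-1}.
\]
Since $|a|,|b|\le k$, both fractions inside the bracket lie in the closed disc with diameter $[\Lambda^{-1},\Lambda]$. This disc is convex and invariant under $\zeta\mapsto1/\zeta$. The claim follows.

Let $H$ be the complexification of the Hilbert completion of $(\mathcal T(E),\mathcal D)$. Since $c(E)>0$, Lemma~\ref{dirichlet} applied to multiples of $w$ gives $\sigma(w)^2\le\log(1/c(E))\,\mathcal D(w)$. So $\sigma(w)=\langle w,e\rangle$ for some real element $e\in H$. Define bounded operators $T_{\lambda,\kappa}$ on $H$ by
\[
\langle T_{\lambda,\kappa}w,w'\rangle=\frac1{2\pi}\int M_{\lambda,\kappa}\nabla w\cdot\overline{\nabla w'}.
\]
They depend holomorphically on $(\lambda,\kappa)$ in operator norm. As $M$ is symmetric, the claim gives $\re\langle T_{\lambda,\kappa}w,w\rangle\ge\Lambda^{-1}\langle w,w\rangle$ for all $w\in H$. By the Lax--Milgram theorem, $T_{\lambda,\kappa}$ is invertible. Hence
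\[
\Phi(\lambda,\kappa)=-\langle T_{\lambda,\kappa}^{-1}e,e\rangle
\]
is holomorphic on $\DD^2$. The operator $T=T_{\lambda,\bar\lambda}$ is real and positive definite. Completing the square in \eqref{pull} gives
\[
\log\frac1{c(E_\lambda)}=\sup_{w\in\mathcal T(E)}\bigl(2\langle w,e\rangle-\langle Tw,w\rangle\bigr)=\langle T^{-1}e,e\rangle=-\Phi(\lambda,\bar\lambda).
\]

\smallskip
\emph{Step 2.} Now let $h$ and $E$ be arbitrary, with $c(E)>0$, and fix $0<r<1$. Choose $R$ such that $E_\lambda\subset R\DD$ for $|\lambda|\le r$. For $\lambda\in\DD$, define
\[
g_\lambda(z)=R^{-1}h_{r\lambda}(Rz)\quad(z\in R^{-1}E),\qquad g_\lambda(z)=z\quad(1\le|z|\le\infty).
\]
This is a holomorphic motion, and by S\l odkowski's theorem it extends to $\hC$. Step 1 applies to the extension and the set $R^{-1}E$. After rescaling, we obtain a holomorphic function $\Phi_r$ on $(r\DD)^2$ with $\Phi_r(\lambda,\bar\lambda)=\log c(E_\lambda)$ for $|\lambda|<r$.

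The Taylor coefficients of $\Phi_r$ at the origin are determined by its values at the points $(\lambda,\bar\lambda)$. So they do not depend on $r$. The functions $\Phi_r$ are therefore restrictions of a single holomorphic function $\Phi$ on $\DD^2$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{As} K. Astala, Area distortion of quasiconformal mappings, \emph{Acta Math.} 173 (1994), 37--60.

\bibitem{AIM} K. Astala, T. Iwaniec and G. Martin, \emph{Elliptic Partial Differential Equations and Quasiconformal Mappings in the Plane}, Princeton University Press, 2009.

\bibitem{BR} L. Bers and H. Royden, Holomorphic families of injections, \emph{Acta Math.} 157 (1986), 259--286.

\bibitem{Be} A. S. Besicovitch, On sufficient conditions for a function to be analytic, and on behaviour of analytic functions in the neighbourhood of non-isolated singular points, \emph{Proc. London Math. Soc.} (2) 32 (1931), 1--9.

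\bibitem{EM} C. J. Earle and S. Mitra, Variation of moduli under holomorphic motions, \emph{Contemp. Math.} 256 (2000), 39--67.

\bibitem{FRY} A. Fuhrer, T. Ransford and M. Younsi, Holomorphic motions, dimension, area and quasiconformal mappings, \emph{J. Math. Pures Appl.} 177 (2023), 455--483.

\bibitem{Ke} A. S. Kechris, \emph{Classical Descriptive Set Theory}, Springer, 1995.

\bibitem{MSS} R. Ma\~n\'e, P. Sad and D. Sullivan, On the dynamics of rational maps, \emph{Ann. Sci. \'Ecole Norm. Sup.} (4) 16 (1983), 193--217.

\bibitem{MY} K. Menssen and M. Younsi, Holomorphic motions, Assouad dimension and quasiconformal mappings, arXiv:2609.19522.

\bibitem{Po} S. Pouliasis, Continuity of condenser capacity under holomorphic motions, \emph{Canad. Math. Bull.} 64 (2021), no.~2.

\bibitem{PRY} S. Pouliasis, T. Ransford and M. Younsi, Analytic capacity and holomorphic motions, \emph{Conform. Geom. Dyn.} 23 (2019), 130--134.

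\bibitem{RY} T. Ransford and M. Younsi, A holomorphic motion with non-subharmonic Hausdorff dimension, arXiv:2610.22644.

\bibitem{RYA} T. Ransford, M. Younsi and W.-H. Ai, Continuity of capacity of a holomorphic motion, \emph{Adv. Math.} 374 (2020), 107376.

\bibitem{Ro} B. Rodin, Behavior of the Riemann mapping function under complex analytic deformations of the domain, \emph{Complex Variables Theory Appl.} 5 (1986), 189--195.

\bibitem{Sl} Z. S\l odkowski, Holomorphic motions and polynomial hulls, \emph{Proc. Amer. Math. Soc.} 111 (1991), 347--355.

\bibitem{Vi} A. G. Vitushkin, Analytic capacity of sets in problems of approximation theory, \emph{Uspekhi Mat. Nauk} 22 (1967), 141--199.

\bibitem{Ya} H. Yamaguchi, Sur une uniformit\'e des surfaces constantes d'une fonction enti\`ere de deux variables complexes, \emph{J. Math. Kyoto Univ.} 13 (1973), 417--433.

\bibitem{Yo} M. Younsi, Continuous analytic capacity and holomorphic motions, arXiv:2207.05198.

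\end{thebibliography}

\end{document}
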